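\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Isoperimetry on signed directed graphs and optimal Cheeger inequalities for reweighted eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite weighted directed graph, we show that the directed edge conductance $\vec\phi$ and the reweighted spectral gap $\vec\lambda_2$ satisfy
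$$\vec\phi\leq 17\sqrt{\vec\lambda_2}.$$
This removes the logarithmic factor from the directed Cheeger inequality of Lau, Tung and Wang and answers their question. We also obtain the optimal inequality for directed vertex expansion. We carry the signed isoperimetric setting of Hu and Liu over to directed graphs. We further establish dual and higher order Cheeger inequalities for directed graphs, which Lau, Tung and Wang also asked for. For the $k$-th eigenvalue and exactly $k$ sets the loss is of order $\sqrt{k\log k}$, and we show that this order is optimal.
\end{abstract}

\section{Introduction}

This article concerns the spectral theory of finite directed graphs. Let $G=(V,E)$ be such a graph, with $|V|\geq2$. A \emph{circulation} is a function $A:E\to[0,\infty)$ whose inflow equals its outflow at every vertex. We treat two models at the same time.
\begin{itemize}
\item In the \emph{edge model}, weights $w:E\to\R_{>0}$ are given. The measure $\pi(x)>0$ is the weighted indegree plus the weighted outdegree of $x$, and $\cA$ is the set of circulations with $A\leq w$. We put $\kappa=1$.
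\item In the \emph{vertex model}, a measure $\pi:V\to\R_{>0}$ is given, and $\cA$ is the set of circulations whose outflow at each $x$ is at most $\pi(x)$. We put $\kappa=2\log(2d)$, where $d\geq1$ is the maximum of indegree plus outdegree.
\end{itemize}
For $A\in\cA$, let $\Delta_A$ be the self-adjoint operator on $\ell^2(V,\pi)$ with quadratic form $\frac12\sum_{e=(x,y)}A_e(f(x)-f(y))^2$, and list its eigenvalues as $\lambda_1(\Delta_A)\leq\lambda_2(\Delta_A)\leq\cdots$. The \emph{reweighted eigenvalues} of $G$ are
\[\vec\lambda_k=\max_{A\in\cA}\lambda_k(\Delta_A).\]
The gap $\vec\lambda_2$ is the value of a semidefinite program, and it vanishes if and only if $G$ is not strongly connected. Write $\delta^+T$ for the set of arcs leaving $T\subseteq V$, and $\partial^+T$ for the set of their heads. The \emph{directed edge conductance} and the \emph{directed vertex expansion} are defined, in the respective models, by
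\[\vec\phi=\min_{\emptyset\neq T\subsetneq V}\frac{w(\delta^+T)}{\min\{\pi(T),\pi(V\setminus T)\}},\qquad
\vec\psi=\min_{\emptyset\neq T\subsetneq V}\frac{\pi(\partial^+T)}{\min\{\pi(T),\pi(V\setminus T)\}}.\]

For undirected graphs, the Cheeger inequality \cite{Alon,AM} bounds the conductance by a constant times the square root of the spectral gap. Reweighted eigenvalues were introduced by Boyd, Diaconis and Xiao \cite{BDX} and related to undirected vertex expansion by Olesker-Taylor and Zanetti \cite{OZ}. The optimal loss in that relation is of order $\sqrt{\log d}$, see Kwok, Lau and Tung \cite{KLT} and Jain, Pham and Vuong \cite{JPV}.

For directed graphs, Fill \cite{Fill} and Chung \cite{Chung} studied the circulation given by the stationary random walk. Yoshida \cite{Yoshida} bounded $\vec\phi$ by the square root of a semidefinite relaxation, with a loss of $\sqrt{\log|V|}$. Later, Lau, Tung and Wang \cite{LTW} introduced $\vec\lambda_2$ and proved that
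\begin{equation}\label{eq:LTW}
c\vec\lambda_2\leq\vec\phi\leq C\sqrt{\vec\lambda_2\log\frac{2}{\vec\phi}}\qquad\text{and}\qquad
c\vec\lambda_2\leq\vec\psi\leq C\sqrt{\vec\lambda_2\log\frac{2d}{\vec\psi}}.
\end{equation}
Here and below, $c$ and $C$ denote positive absolute constants. A fast algorithm for the first estimate is given in \cite{LTW2}. Chekuri and Louis \cite{CL} obtained related results for a nonlinear eigenvalue, and for a symmetric conductance which counts arcs in both directions.

The first open problem in \cite[Section 6]{LTW} is to find the tight form of (\ref{eq:LTW}), that is, to decide whether the terms $\log(1/\vec\phi)$ and $\log(1/\vec\psi)$ can be removed. We show that both can.

\begin{theorem}\label{thm:Main1}
For every finite directed graph, we have in the edge model and in the vertex model, respectively,
\[\vec\phi\leq17\sqrt{\vec\lambda_2}\qquad\text{and}\qquad\vec\psi\leq48\sqrt{\vec\lambda_2\log(2d)}.\]
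\end{theorem}

Both estimates are optimal up to the constants. Directed cycles show this for the first one, and the undirected examples in \cite{KLT} show it for the second one.

Our signed setting comes from the work of Hu and Liu \cite{HL} on signed graphs. Extending Bobkov, Houdr\'e and Tetali \cite{BHT}, they consider an energy defined by a supremum of signed differences. They round a function to a set together with a switching function on it, as in \cite{AL,Trevisan}, and they bound the cost of the rounding by the energy through the Cauchy--Schwarz inequality. Our argument resembles this scheme, with the supremum taken over circulations.

There are two further differences. First, the thresholds are shifted by a vertex potential, as in \cite{LTW}. For signed graphs this turns the three-valued rounding of \cite{HL} into a four-valued one. Second, we apply the Cauchy--Schwarz inequality to a Gaussian projection of a vector-valued function, in such a way that the Gaussian factors are separated from the energy. The logarithms in (\ref{eq:LTW}) arise from estimating the energy of the projected function, and we never need such an estimate.

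For a signature $\sigma:E\to\{+1,-1\}$, we define reweighted eigenvalues $\vec\lambda^\sigma_k$ and isoperimetric constants $\vec h^\sigma_k$ in Definitions \ref{def:lambda} and \ref{def:h}. The constant $\vec h_k^\sigma$ is small if there are $k$ disjoint sets with the following property: after a small deletion, the set is balanced and no directed walk leaves it and comes back.

\begin{theorem}\label{thm:Main2}
For a signed directed graph $(G,\sigma)$, we have in both models
\[\frac18\vec\lambda_1^\sigma\leq\vec h_1^\sigma\leq3\sqrt{2\kappa\vec\lambda_1^\sigma}.\]
\end{theorem}

For $\sigma\equiv-1$, balanced means bipartite, and Theorem \ref{thm:Main2} is a directed form of the dual Cheeger inequality of Trevisan \cite{Trevisan} and Bauer and Jost \cite{BJ}. We further extend it to all eigenvalues.

\begin{theorem}\label{thm:Main3}
For a signed directed graph $(G,\sigma)$ and $1\leq k\leq|V|$, we have in both models
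\[\frac18\vec\lambda_k^\sigma\leq\vec h_k^\sigma\leq C\sqrt{\kappa\,k\log(k+1)\,\vec\lambda_k^\sigma}.\]
\end{theorem}

Lau, Tung and Wang showed that the most direct analogues of the dual and higher order Cheeger inequalities fail for directed graphs. Their second open problem \cite[Section 6]{LTW} is to formulate and prove valid versions. Theorems \ref{thm:Main2} and \ref{thm:Main3} provide them.

For undirected edge conductance, the higher order inequality is due to Lee, Oveis Gharan and Trevisan \cite{LOT}, see also \cite{LRTV}. Li \cite{Li} recently showed that the optimal loss there is of order $\sqrt{\log k}$. The larger loss in Theorem \ref{thm:Main3} cannot be avoided for directed graphs, even by using a higher eigenvalue. We omit $\sigma$ from the notation when $\sigma\equiv+1$.

\begin{theorem}\label{thm:Main4}
For every sufficiently large $k$ and every $l\geq k$, there is a weighted directed graph which satisfies, in the edge model,
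\[\vec h_k\geq c\qquad\text{and}\qquad\vec\lambda_l\leq\frac{C}{k\log k}.\]
\end{theorem}

In the vertex model, we prove Theorem \ref{thm:Main3} to be optimal only up to logarithmic factors, see Remark \ref{rem:KLT}.

Section \ref{sec:pre} fixes notation. In Section \ref{sec:const}, we introduce the signed constants and prove the lower bounds in Theorems \ref{thm:Main2} and \ref{thm:Main3}. Section \ref{sec:cheeger} contains the rounding argument and the proof of Theorem \ref{thm:Main2}. We deduce Theorem \ref{thm:Main1} in Section \ref{sec:appl}, and we prove Theorems \ref{thm:Main3} and \ref{thm:Main4} in Section \ref{sec:higher}.

\section{Preliminaries}\label{sec:pre}

In this section, we fix notation for signed directed graphs and vector-valued functions, and we recall some facts about Gaussian variables.

\subsection{Signed directed graphs}

Loops and parallel arcs are allowed. In a sum over the arcs $e\ni x$ incident to $x$, a loop is counted twice. In the vertex model, \cite{LTW} adds a loop at each vertex and requires the outflow to equal $\pi$. This gives the same $\vec\lambda_k$, since loops absorb the unused capacity and do not affect $\Delta_A$.

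Let $\sigma:E\to\{+1,-1\}$. A set $S\subseteq V$ is \emph{balanced} if there is a \emph{switching function} $\tau:S\to\{+1,-1\}$ with $\tau(x)=\sigma_e\tau(y)$ for every arc $e=(x,y)$ inside $S$. It is \emph{convex} if every directed walk which starts and ends in $S$ stays in $S$.

\subsection{Vector-valued functions}

For $F:V\to\R^n$ and an arc $e=(x,y)$, we write
\[\|F\|^2=\sum_{x\in V}\pi(x)|F(x)|^2,\qquad\nabla F(e)=|F(x)-\sigma_eF(y)|,\]
where $|\cdot|$ is the Euclidean norm. For a scalar function $g$, we put $\|g\|_1=\sum_x\pi(x)|g(x)|$, and $F\perp g$ means $\sum_x\pi(x)g(x)F(x)=0$. We call $F$ \emph{sub-isotropic} if $\|\langle F,z\rangle\|\leq|z|$ for all $z\in\R^n$.

For $p\in\R^n$ and $a\geq0$, let $\mathsf P(p,a)$ be the nearest point to $p$ in the closed ball of radius $a$ about $0$, and let $\mathsf R(p,a)=p-\mathsf P(p,a)$. Thus $|\mathsf R(p,a)|=(|p|-a)_+$. Both maps are odd in $p$ and $1$-Lipschitz in each variable. Hence, if $\rho=\max_i|F_i|$ for finitely many functions $F_i$, then
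\begin{equation}\label{eq:trunc}
\nabla\mathsf P(F,\rho),\ \nabla\mathsf R(F,\rho)\ \leq\ \nabla F+\max_i\nabla F_i.
\end{equation}
A maximum over an empty family is $0$.

\subsection{Gaussian variables}

A random variable $\xi$ is \emph{$s$-subgaussian} if $\E\exp(\xi^2/s^2)\leq2$. By Jensen's inequality, any $d$ such variables satisfy
\begin{equation}\label{eq:max}
\E\max_{i\leq d}\xi_i^2\leq s^2\log(2d).
\end{equation}
A standard normal variable $X$ is $\sqrt{8/3}$-subgaussian, and $\E|X|>0.79$.

Standard Gaussian vectors $X,Y$ are \emph{$\varrho$-correlated} if $Y=\varrho X+\sqrt{1-\varrho^2}X'$ for an independent copy $X'$ of $X$. Nelson's hypercontractive inequality \cite[Section 11.1]{OD} gives, for $0\leq\varrho\leq1$ and measurable sets $U,U'$,
\begin{equation}\label{eq:hyper}
\Prob(X\in U,\,Y\in U')\leq\big(\Prob(X\in U)\,\Prob(Y\in U')\big)^{1/(1+\varrho)}.
\end{equation}

\section{Spectral and isoperimetric constants on signed directed graphs}\label{sec:const}

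In this section, we define the constants appearing in Theorems \ref{thm:Main2} and \ref{thm:Main3} and record their basic properties.

\begin{definition}\label{def:lambda}
For $A\in\cA$, let $\Delta_A^\sigma$ be the self-adjoint operator on $\ell^2(V,\pi)$ with quadratic form $\frac12\sum_eA_e\nabla f(e)^2$. We define $\vec\lambda_k^\sigma=\max_{A\in\cA}\lambda_k(\Delta_A^\sigma)$.
\end{definition}

For $\ell:E\to[0,\infty)$, put
\[[\ell]=\max_{A\in\cA}\Big(\sum_{e\in E}A_e\ell(e)^2\Big)^{1/2}.\]
This functional is monotone, homogeneous and subadditive, and $[\max_i\ell_i]^2\leq\sum_i[\ell_i]^2$. The energy $[\nabla F]^2$ replaces the supremum energy defining $\lambda_\infty^\sigma$ in \cite{HL}. The next lemma is the usual dual description of reweighted eigenvalues, compare \cite{KLT,LTW}.

\begin{lemma}\label{lem:minimax}
Let $1\leq j\leq k\leq|V|$, and let $\mathcal V$ be a family of $k-j$ scalar functions. There is a sub-isotropic $F$ with $F\perp v$ for all $v\in\mathcal V$ such that
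\[\|F\|^2=j\qquad\text{and}\qquad[\nabla F]^2\leq2j\vec\lambda_k^\sigma.\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the compact convex set of self-adjoint operators $P$ on $\ell^2(V,\pi)$ with $0\leq P\leq I$, $\tr P=j$, and $Pv=0$ for $v\in\mathcal V$. Fix $A\in\cA$. The span of the first $k$ eigenfunctions of $\Delta_A^\sigma$ contains a $j$-dimensional subspace orthogonal to $\mathcal V$. The projection $P$ onto it lies in $\mathcal P$ and satisfies $\tr(P\Delta_A^\sigma)\leq j\vec\lambda_k^\sigma$. By the minimax theorem, a single $P\in\mathcal P$ satisfies this inequality for all $A$. Let $(f_i)$ be an orthonormal eigenbasis of $P$, with eigenvalues $p_i$, and take $F=(\sqrt{p_i}f_i)_i$.
\end{proof}

A \emph{deletion} is a set $Z$ of arcs in the edge model, and a set $Z$ of vertices in the vertex model. Its cost is $w(Z)$ or $\pi(Z)$, respectively. The graph $G-Z$ has vertex set $V$ and is obtained by removing the arcs in $Z$, respectively all arcs incident to $Z$.

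\begin{definition}\label{def:h}
For $\emptyset\neq S\subseteq V$, let $b^\sigma(S)$ be the least cost of a deletion $Z$ such that $S$ is convex and balanced in $G-Z$. We define
\[\Phi(S)=\frac{b^\sigma(S)}{\pi(S)}\qquad\text{and}\qquad\vec h_k^\sigma=\min_{S_1,\ldots,S_k}\ \max_{i}\Phi(S_i),\]
where the minimum is taken over pairwise disjoint nonempty sets.
\end{definition}

\begin{remark}
We have $\vec h_k^\sigma=0$ if and only if at least $k$ strongly connected components are balanced. Regard an undirected signed graph as a directed one, with two opposite arcs for each edge. In the edge model, $2\vec h_1^\sigma$ is then the signed Cheeger constant of \cite{AL}. In the vertex model, one may delete the outer boundary of $S$ and the frustrated vertices in $S$, which correspond to the two terms of $h_{out}^\sigma$ in \cite{HL}. For $\sigma\equiv-1$, our constant differs from the directed bipartiteness ratio of \cite{SYY}, which asks the arcs to point from one side of the bipartition to the other.
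\end{remark}

\begin{proposition}\label{prop:easy}
In both models, $\vec\lambda_k^\sigma\leq8\vec h_k^\sigma$.
\end{proposition}

\begin{proof}
Let $Z$ attain $b^\sigma(S)$, let $Z'$ be the set of removed arcs, and let $f$ be a switching function for $S$ in $G-Z$, extended by zero. Consider a directed cycle. Each of its arcs inside $S$ has $\nabla f=0$, or has $\nabla f=2$ and lies in $Z'$. Each of its excursions from $S$ contains an arc of $Z'$ and contributes $2$ to the sum of $(\nabla f)^2$. So this sum is at most four times the number of arcs of $Z'$ on the cycle. Every $A\in\cA$ is a nonnegative combination of directed cycles, and hence
\[\frac12\sum_eA_e\nabla f(e)^2\leq2\sum_{e\in Z'}A_e\leq4b^\sigma(S)=4\Phi(S)\|f\|^2.\]
If $f_1,\ldots,f_k$ come from disjoint sets, then $(\nabla\sum_ic_if_i)^2\leq2\sum_ic_i^2(\nabla f_i)^2$. The min-max principle finishes the proof.
\end{proof}

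\section{Cheeger-type inequalities on signed directed graphs}\label{sec:cheeger}

In this section, we prove the estimate on which all our upper bounds rest. For $g:V\to\R$, put
\[\Gamma(g)=\max_{A\in\cA}\sum_{e\in E}A_e\nabla g(e).\]

\begin{theorem}\label{thm:key}
Let $F:V\to\R^n$ be nonzero. There is $\gamma\in\R^n$ such that $g=|F|\langle F,\gamma\rangle$ is nonzero, and there is a nonempty set $S\subseteq\supp F$, such that
\[\Phi(S)\leq\frac{\Gamma(g)}{\|g\|_1}\leq3\sqrt\kappa\,\frac{[\nabla F]}{\|F\|}.\]
\end{theorem}

The proof uses two lemmas. The first one is the signed threshold rounding.

\begin{lemma}\label{lem:round}
For every nonzero $g:V\to\R$, there is a nonempty set $S\subseteq\supp g$ with $\Phi(S)\leq\Gamma(g)/\|g\|_1$.
\end{lemma}

\begin{proof}
By linear programming duality, there are $r:V\to\R$ and $q:E\to[0,\infty)$ with
\begin{equation}\label{eq:dual}
\nabla g(e)\leq r(y)-r(x)+q_e\qquad\text{for all }e=(x,y),
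\end{equation}
and with the following property. In the edge model, $\sum_ew_eq_e=\Gamma(g)$. In the vertex model, $q_e=q_x$ depends only on the tail $x$ of $e$, and $\sum_x\pi(x)q_x=\Gamma(g)$.

For $s\in\{+1,-1\}$ and $t\in\R$, put
\[u(x,s)=r(x)+sg(x),\qquad Y_t(x)=\{s\,|\,u(x,s)>t\}.\]
Let $S_t$ be the set of vertices $x$ with $|Y_t(x)|=1$. Then $x\in S_t$ if and only if $r(x)-|g(x)|\leq t<r(x)+|g(x)|$. Therefore $S_t\subseteq\supp g$ and
\[\int_\R\pi(S_t)\,dt=2\|g\|_1.\]
Put an arc $e=(x,y)$ into the deletion $Z_t$ if $u(x,s)-q_e\leq t<u(x,s)$ for some $s$. In the vertex model, put its tail $x$ into $Z_t$ instead. In both models, the cost of $Z_t$ has integral at most $2\Gamma(g)$.

By (\ref{eq:dual}), we have $u(y,\sigma_es)\geq u(x,s)-q_e$. Hence every arc $e=(x,y)$ of $G-Z_t$ satisfies
\[\sigma_eY_t(x)\subseteq Y_t(y).\]
In particular, $|Y_t|$ does not decrease along directed walks in $G-Z_t$, so $S_t$ is convex there. Moreover, the unique element of $Y_t(x)$ defines a switching function on $S_t$. Thus $b^\sigma(S_t)$ is at most the cost of $Z_t$ whenever $S_t\neq\emptyset$. Comparing the two integrals gives the lemma.
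\end{proof}

The second lemma separates the energy from the random factors. For $\xi:E\to[0,\infty)$, put
\[M_x(\xi)=\frac1{\pi(x)}\max_{A\in\cA}\sum_{e\ni x}A_e\xi_e^2.\]

\begin{lemma}\label{lem:CS}
Let $\ell,\xi,\rho$ be nonnegative, and suppose that $\nabla g(e)\leq\ell(e)\xi_e(\rho(x)+\rho(y))$ for all arcs $e=(x,y)$. Then
\begin{equation}\label{eq:CS}
\Gamma(g)\leq[\ell]\Big(2\sum_{x\in V}\pi(x)\rho(x)^2M_x(\xi)\Big)^{1/2}.
\end{equation}
If each $\xi_e$ is an $s$-subgaussian random variable, then $\E M_x(\xi)\leq\kappa s^2$. No independence is required.
\end{lemma}

\begin{proof}
For $A\in\cA$, the Cauchy--Schwarz inequality gives
\[\sum_eA_e\nabla g(e)\leq[\ell]\Big(2\sum_{e=(x,y)}A_e\xi_e^2\big(\rho(x)^2+\rho(y)^2\big)\Big)^{1/2},\]
which implies (\ref{eq:CS}). In the edge model, $M_x(\xi)\leq\sum_{e\ni x}w_e\xi_e^2/\pi(x)$, and this has expectation at most $s^2$. In the vertex model, $M_x(\xi)\leq2\max_{e\ni x}\xi_e^2$, and we apply (\ref{eq:max}) as in \cite{LRV}.
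\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $\gamma$ be a standard Gaussian vector. Then $g\neq0$ almost surely, and $\E\|g\|_1\geq0.79\|F\|^2$. For $e=(x,y)$, the variable $g(x)-\sigma_eg(y)$ is a centered Gaussian with standard deviation
\[\big|\,|F(x)|F(x)-\sigma_e|F(y)|F(y)\big|\leq\nabla F(e)\big(|F(x)|+|F(y)|\big).\]
So Lemma \ref{lem:CS} applies with $\ell=\nabla F$ and $\rho=|F|$, where each $\xi_e$ is zero or the absolute value of a standard normal variable. By Jensen's inequality,
\[\E\Gamma(g)\leq\sqrt{\frac{16\kappa}3}\,[\nabla F]\,\|F\|\leq3\sqrt\kappa\,\frac{[\nabla F]}{\|F\|}\,\E\|g\|_1.\]
Hence some $\gamma$ satisfies the second inequality of the theorem. Lemma \ref{lem:round} gives the first one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
The lower bound is Proposition \ref{prop:easy}. For the upper bound, apply Theorem \ref{thm:key} to the function given by Lemma \ref{lem:minimax} with $j=k=1$.
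\end{proof}

\section{Applications to directed edge conductance and vertex expansion}\label{sec:appl}

Throughout this section, $\sigma\equiv+1$. We first pass from convex sets to directed cuts. Suppose that $S$ is convex in $G-Z$, and let $R$ be the set of vertices outside $S$ which can be reached from $S$ in $G-Z$. Then
\begin{equation}\label{eq:closed}
\text{no arc of $G-Z$ leaves $R$, and no arc of $G-Z$ leaves $R\cup S$.}
\end{equation}

\begin{proposition}\label{prop:cuts}
We have $\vec\phi\leq2\vec h_2$ in the edge model, and $\vec\psi\leq4\vec h_2$ in the vertex model.
\end{proposition}

\begin{proof}
Among two sets attaining $\vec h_2$, let $S$ be the one of smaller measure. Let $Z$ be an optimal deletion for $S$, and define $R$ as above. One of $R$ and $V\setminus(R\cup S)$ has measure at least $\pi(S)/2$. Hence there is $T\in\{R,R\cup S\}$ such that both $T$ and $V\setminus T$ have measure at least $\pi(S)/2$.

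In the edge model, (\ref{eq:closed}) gives $w(\delta^+T)\leq w(Z)\leq\vec h_2\pi(S)$, as required.

In the vertex model, we may assume $\vec h_2\leq1/4$, since $\vec\psi\leq1$. Then $T'=T\setminus Z$ and its complement have measure at least $\pi(S)/4$. By (\ref{eq:closed}), we have $\partial^+T'\subseteq Z$, so $\pi(\partial^+T')\leq\vec h_2\pi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main1}]
Lemma \ref{lem:minimax} with $k=2$ and $j=1$ gives $F_0\perp1$ with $\|F_0\|=1$ and $[\nabla F_0]^2\leq2\vec\lambda_2$. Let $z$ minimize $\sum_x\pi(x)|F_0(x)-z|^3$, and put $F=F_0-z$. Then
\[\nabla F=\nabla F_0,\qquad\|F\|\geq1,\qquad\sum_x\pi(x)|F(x)|F(x)=0.\]
Therefore the function $g$ of Theorem \ref{thm:key} has mean zero. Its positive and negative parts $g_\pm$ satisfy $\|g_\pm\|_1=\|g\|_1/2$ and $\Gamma(g_\pm)\leq\Gamma(g)$. Applying Lemma \ref{lem:round} to both of them yields
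\[\vec h_2\leq6\sqrt{2\kappa\vec\lambda_2}.\]
The theorem now follows from Proposition \ref{prop:cuts}.
\end{proof}

\begin{remark}
Let $G$ be strongly connected and let $\pi$ be a probability measure. Denote by $\tau^*$ the least mixing time of a Markov chain on $G$, with holding allowed, whose stationary distribution is $\pi$. The results of \cite{Fill,Chung} give $\tau^*\leq C\vec\lambda_2^{-1}\log(1/\min\pi)$ in the vertex model, see \cite{LTW}. So Theorem \ref{thm:Main1} implies
\[\tau^*\leq C\,\frac{\log(2d)}{\vec\psi^{\,2}}\log\frac1{\min\pi}.\]
The bound in \cite{LTW} has $\log(d/\vec\psi)$ in place of $\log(2d)$.
\end{remark}

\section{Extensions to higher eigenvalues}\label{sec:higher}

In this section, we prove Theorems \ref{thm:Main3} and \ref{thm:Main4}. We group vertices by the direction of a vector-valued function, as in \cite{LOT}. We also proceed in rounds, each of which reduces the number of missing sets by a constant factor. Rounds of this kind are used for undirected graphs in \cite{Li} and in the work of Lau described there.

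\subsection{Localization lemmas}

The first lemma produces two sets. Its second case uses the sets where two switching functions agree and disagree, like the sets $A(g)$ and $B(g)$ in \cite{MRT} and \cite[Section 5]{HL}.

\begin{lemma}\label{lem:two}
Let $u:V\to\R$ and $H:V\to\R^n$ satisfy $\|u\|=\|H\|=1$ and $H\perp u$. Then $\supp u\cup\supp H$ contains two disjoint nonempty sets with
\[\Phi\leq50\sqrt\kappa\,([\nabla u]+[\nabla H]).\]
\end{lemma}

\begin{proof}
Put $\ell=\nabla u+\nabla H$ and $m=\sum_x\pi(x)|u(x)||H(x)|$.

\textbf{Case 1.} $m\leq1/4$. The functions $\mathsf R(u,|H|)$ and $\mathsf R(H,|u|)$ have disjoint supports, and their gradients are at most $\ell$. Since $(a-b)_+^2\geq a^2-2ab$ for $a,b\geq0$, their squared norms are at least $1/2$. Apply Theorem \ref{thm:key} to each.

\textbf{Case 2.} $m>1/4$. Let $\gamma$ be a standard Gaussian vector, and put $X=u\langle H,\gamma\rangle$ and $g_\pm=\sgn(u)X_\pm$. The function $X$ has mean zero. Hence $\|g_+\|_1=\|g_-\|_1$, and this number is almost surely positive and has expectation at least $0.79/8$.

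Let $\rho=\max\{|u|,|H|\}$ and $e=(x,y)$. If $\sigma_eu(x)u(y)>0$, then $\nabla g_\pm(e)\leq|X(x)-X(y)|$. The centered Gaussian variable $X(x)-X(y)$ has standard deviation
\[|u(x)H(x)-u(y)H(y)|\leq|u(x)|\nabla H(e)+|H(y)|\nabla u(e).\]
If $\sigma_eu(x)u(y)\leq0$, then $|u(x)|+|u(y)|=\nabla u(e)$, and we use $\nabla g_\pm(e)\leq|X(x)|+|X(y)|$. In both situations,
\[\nabla g_\pm(e)\leq\ell(e)\xi_e(\rho(x)+\rho(y)),\]
where $\xi_e$ is the maximum of the absolute values of at most two standard normal variables. By the Cauchy--Schwarz inequality, $\xi_e$ is $\sqrt{16/3}$-subgaussian. Since $\|\rho\|^2\leq2$, Lemma \ref{lem:CS} gives
\[\E\max\{\Gamma(g_+),\Gamma(g_-)\}\leq\sqrt{64\kappa/3}\,[\ell]\leq50\sqrt\kappa\,[\ell]\,\E\|g_+\|_1.\]
For a suitable $\gamma$, Lemma \ref{lem:round} applied to $g_+$ and $g_-$ gives the two sets.
\end{proof}

Fix the constants
\[\theta=\frac1{20},\qquad\eta=10^{-6},\qquad K=10^5.\]
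For nonzero vectors $p,p'$, let $\angle(p,p')$ be the angle between the lines they span. For a function $F$, put
\[\mu_F(U)=\sum_{x\in U}\pi(x)|F(x)|^2,\qquad\mathcal C_F(z,a)=\{x\in\supp F\,|\,\angle(F(x),z)<a\}.\]
We call $F$ \emph{diffuse} if $\mu_F(\mathcal C_F(F(x),\theta))\leq\eta$ for every $x\in\supp F$.

\begin{lemma}\label{lem:decomp}
Let $F$ be sub-isotropic. There are $m\geq0$ scalar functions $v_1,\ldots,v_m$ of norm $1$ and a diffuse function $H$, with pairwise disjoint supports contained in $\supp F$, such that
\[\nabla v_i,\ \nabla H\leq K\nabla F\qquad\text{and}\qquad\|F\|^2-1.1m\leq\|H\|^2\leq\|F\|^2.\]
\end{lemma}

\begin{proof}
Choose a maximal family of unit vectors $z_1,\ldots,z_m$ with pairwise angles at least $4\theta$ and with $\mu_F(\mathcal C_F(z_i,\theta))\geq\eta$. Define
\[\chi_i(p)=\min\Big\{1,\Big(2-\frac{\angle(p,z_i)}\theta\Big)_+\Big\},\qquad
\chi_0(p)=\min\Big\{1,\min_i\Big(\frac{\angle(p,z_i)}\theta-4\Big)_+\Big\},\]
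with $\chi_0=1$ if $m=0$. Since $|p|\angle(p,p')\leq2|p|\sin\angle(p,p')\leq2|p-p'|$, each of the odd maps $p\mapsto\chi_i(p)p$, $0\leq i\leq m$, is $41$-Lipschitz.

The function $\chi_i(F)\langle F,z_i\rangle$ has norm at least $\sqrt\eta\cos\theta\geq\sqrt\eta/2$. Let $v_i$ be its normalization, and let $H=\chi_0(F)F$. These functions have disjoint supports and satisfy the gradient bounds. By maximality of the family, $H$ is diffuse. Finally, $H=F$ outside the sets $\mathcal C_F(z_i,5\theta)$. By sub-isotropy, each of them has $\mu_F$-measure at most $\cos^{-2}(5\theta)<1.1$.
\end{proof}

A diffuse function yields many sets. We find them by thresholding Gaussian projections of a tensor power, a device known from \cite{CMM}, see also \cite{LRTV}.

\begin{lemma}\label{lem:diffuse}
Let $j$ be a positive integer, and let $H$ be diffuse with $j/5\leq\|H\|^2\leq j$. Then $\supp H$ contains $j$ disjoint nonempty sets with
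\[\Phi\leq C_1\sqrt{\kappa\log(j+1)}\,[\nabla H],\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix an odd positive integer $p$ with $\cos^p\theta\leq1/3$. Write $\rho=|H|$ and $\mu=\mu_H$, and put $\zeta_x=(H(x)/\rho(x))^{\otimes p}$ for $x\in\supp H$. Let $N=(j/\eta)^2$ and $q=1/(2N)$. Define $t$ by $\Prob(|X|>t)=q$ for a standard normal $X$. Then $1\leq t\leq C\sqrt{\log(j+1)}$.

Take independent standard Gaussian vectors $\gamma_1,\ldots,\gamma_N$. Put $X_i(x)=\langle\zeta_x,\gamma_i\rangle$ on $\supp H$ and $X_i=0$ elsewhere. Define
\[f_i=\sgn(X_i)\min\{1,t(|X_i|-t)_+\},\qquad\chi_i=\mathsf R\Big(f_i,\max_{l\neq i}|f_l|\Big),\qquad g_i=\rho^2\chi_i,\]
and let $U_i=\supp f_i$. The functions $g_i$ have disjoint supports. For $I\subseteq\{1,\ldots,N\}$, put $\chi_I=\sum_{i\in I}\chi_i$ and $g_I=\rho^2\chi_I$.

\textbf{Step 1: gradients.} Let $e$ have ends $x,y\in\supp H$, and put $\delta_e=|\zeta_x-\sigma_e\zeta_y|$. Since $p$ is odd,
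\begin{equation}\label{eq:delta}
\min\{\rho(x),\rho(y)\}\,\delta_e\leq p\min\{\rho(x),\rho(y)\}\Big|\frac{H(x)}{\rho(x)}-\sigma_e\frac{H(y)}{\rho(y)}\Big|\leq p\nabla H(e).
\end{equation}
Let $D_e=\max_i\nabla f_i(e)/\delta_e$. We put $D_e=0$ if $\delta_e=0$, or if an end of $e$ lies outside $\supp H$.

We can write $\sigma_eX_i(y)=(1-\delta_e^2/2)X_i(x)+\beta X_i'$, where $|\beta|\leq\delta_e$ and $X_i'$ is standard normal and independent of $X_i(x)$. If $x\in U_i$, then $|X_i(x)|>t$. Using $\min\{2,a\}\leq\sqrt{2a}$, we obtain in this case
\[\nabla f_i(e)\leq\min\Big\{2,\frac{t\delta_e^2}2|X_i(x)|\Big\}+t\delta_e|X_i'|\leq\delta_e\big(|X_i(x)|+t|X_i'|\big).\]
For $s\geq0$, we have $\Prob(|X_i(x)|>t+s)\leq qe^{-s^2/2}$. So the probability that $x\in U_i$ and $\nabla f_i(e)>\delta_et(1+2s)$ is at most $3qe^{-s^2/2}$. The same holds with $y$ in place of $x$, and $\nabla f_i(e)=0$ if $x,y\notin U_i$. A union bound gives
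\[\Prob\big(D_e>t(1+2s)\big)\leq3e^{-s^2/2}.\]
Thus $\xi_e=2+4pD_e$ is $Ct$-subgaussian. By Lemma \ref{lem:CS}, the variable $W=\sum_x\mu(\{x\})M_x(\xi)$ satisfies $\E W\leq Bj$, where $B=C\kappa\log(j+1)$.

Now let $e$ be any arc, and name its ends so that $\rho(x)\leq\rho(y)$. At most two of the $\chi_i$ are nonzero on $\{x,y\}$, so (\ref{eq:trunc}) gives $\nabla\chi_I(e)\leq4\max_i\nabla f_i(e)$. By (\ref{eq:delta}),
\begin{align*}
\nabla g_I(e)&\leq\rho(x)^2\nabla\chi_I(e)+\big(\rho(y)^2-\rho(x)^2\big)|\chi_I(y)|\\
&\leq\nabla H(e)\big(4pD_e\rho(x)+2\rho(y)|\chi_I(y)|\big).
\end{align*}
Let $\rho_I$ equal $\rho$ on $\supp g_I$ and $0$ elsewhere. The left side vanishes unless an end of $e$ lies in $\supp g_I$. Therefore $\nabla g_I(e)\leq\nabla H(e)\xi_e(\rho_I(x)+\rho_I(y))$, and (\ref{eq:CS}) gives, for every $I$,
\begin{equation}\label{eq:groupcost}
\Gamma(g_I)\leq[\nabla H]\sqrt{2W_I},\qquad\text{where }W_I=\sum_{x\in\supp g_I}\mu(\{x\})M_x(\xi).
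\end{equation}

\textbf{Step 2: masses.} Fix $x\in\supp H$. If $y\in\supp H$ lies outside $\mathcal C_H(H(x),\theta)$, then $|\langle\zeta_x,\zeta_y\rangle|\leq1/3$, and (\ref{eq:hyper}) gives $\Prob(x,y\in U_i)\leq q^{3/2}$. Since $H$ is diffuse,
\[\E\big[\mu(U_i)\mathbf 1_{x\in U_i}\big]\leq\eta q+jq^{3/2}\leq2\eta q.\]
Call $i$ \emph{light} if $\mu(U_i)\leq48\eta$. By Markov's inequality, the probability that $x\in U_i$ and $i$ is not light is at most $q/24$. The standard bounds $\frac{a}{1+a^2}e^{-a^2/2}\leq\int_a^\infty e^{-u^2/2}du\leq\frac1ae^{-a^2/2}$ give
\[\Prob(|f_i(x)|=1)=\Prob\big(|X_i(x)|\geq t+1/t\big)\geq\tfrac25e^{-3/2}q\geq q/12.\]
Independently of $\gamma_i$, with probability at least $1/2$ the vertex $x$ lies in no other $U_l$. So, with probability at least $q/48$, the index $i$ is light and $|\chi_i(x)|=1$. Hence $Y=\sum_{i\text{ light}}\|g_i\|_1$ satisfies $\E Y\geq\|H\|^2/96\geq j/480$. We also have $Y\leq j$.

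\textbf{Step 3: grouping.} Some outcome satisfies $Y-W/(960B)\geq j/960$. For this outcome, $Y\geq j/960$ and $W\leq960Bj$. Each light index has $\|g_i\|_1\leq48\eta$. Collect light indices greedily into disjoint groups $I$ with $48\eta\leq\|g_I\|_1\leq96\eta$. This produces at least $(Y-48\eta)/(96\eta)\geq2j$ groups. Since $\sum_IW_I\leq W$, at least $j$ groups have $W_I\leq960B$. Apply (\ref{eq:groupcost}) and Lemma \ref{lem:round} to these groups.
\end{proof}

\subsection{The higher order inequality}

\begin{proof}[Proof of Theorem \ref{thm:Main3}]
The lower bound is Proposition \ref{prop:easy}. For the upper bound, fix any $\lambda>\vec\lambda_k^\sigma$ and put
\[\Lambda=\sqrt{8k\lambda},\qquad L=1+4\log k,\qquad\epsilon=\frac1{6K},\qquad\Theta=\frac{400K\Lambda\sqrt L}{\epsilon}.\]
Call a nonempty set $S$ \emph{good} if $\Phi(S)\leq\max\{100,C_1\}\sqrt\kappa\,\Theta$. It suffices to find $k$ disjoint good sets. Call a scalar function of norm $1$ an \emph{atom} if its support does not contain two disjoint good sets.

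\textbf{Step 1: the rounds.} At the start of round $s$, we have a family $\mathcal V_s$ of $k-j_s$ atoms, where $1\leq j_s\leq(3/4)^{s-1}k$. Initially, $\mathcal V_1=\emptyset$. The bound on $j_s$ implies $s\leq L$ and $j_1+\cdots+j_s\leq4k$.

Let $F_s$ be given by Lemma \ref{lem:minimax} for the family $\mathcal V_s$, and put $\ell_s=\max_{i\leq s}\nabla F_i$. Then $[\ell_s]\leq\Lambda$. We maintain the following property: the atoms added in round $i$ have disjoint supports and satisfy $\nabla v\leq2K\ell_i$.

For $v\in\mathcal V_s$, define
\[m_{v,s}=\min\{1,\mu_{F_s}(\supp v)\},\qquad a_{v,s}=\epsilon\Big(\frac{j_s}k+\frac{m_{v,s}}L\Big)^{1/2}.\]
Each vertex lies in the supports of at most $L$ members of $\mathcal V_s$. Hence $\sum_va_{v,s}^2\leq2\epsilon^2j_s$. Also, $2a_{v,s}\leq3\epsilon$. Put
\[F_s'=\mathsf R\Big(F_s,\max_{v\in\mathcal V_s}2a_{v,s}|v|\Big).\]
This function is sub-isotropic, and $\|F_s-F_s'\|\leq3\epsilon\sqrt{j_s}$. Together with (\ref{eq:trunc}), this gives
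\[0.9j_s\leq\|F_s'\|^2\leq j_s,\qquad\nabla F_s'\leq\ell_s+6\epsilon K\ell_s=2\ell_s.\]
If $\supp F_s'$ contains $j_s$ disjoint good sets, we stop.

Otherwise, apply Lemma \ref{lem:decomp} to $F_s'$. We obtain $v_1,\ldots,v_m$ and $H$, all with gradients at most $2K\ell_s$. Since we did not stop, Lemma \ref{lem:diffuse} forces $\|H\|^2<j_s/5$. Hence $1.1m>0.7j_s$.

By Theorem \ref{thm:key}, each $\supp v_i$ contains a good set. If $m'$ of the $v_i$ are atoms, then these supports contain $2m-m'$ disjoint good sets, so $2m-m'<j_s$. It follows that
\[\frac{j_s}4\leq2m-j_s<m'<j_s.\]
Add these $m'$ atoms to $\mathcal V_s$ to form $\mathcal V_{s+1}$. Then $1\leq j_{s+1}\leq3j_s/4$, as required. The process therefore stops in some round $s^*\leq L$.

\textbf{Step 2: later functions are small on earlier atoms.} For an atom $v$, let $\nu_v$ be the probability measure $\pi v^2$ on $\supp v$. We claim that
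\begin{equation}\label{eq:small}
\nu_v\big(|F_s|\geq a_{v,s}|v|\big)\leq\frac1{2L}\qquad\text{for all }s\leq s^*\text{ and }v\in\mathcal V_s.
\end{equation}
Write $\nu=\nu_v$ and $F=F_s/a_{v,s}$. Since $a_{v,s}\geq\epsilon\sqrt{j_s/k}$, we have
\begin{equation}\label{eq:scaled}
[\nabla F_s]/a_{v,s}\leq\Lambda/\epsilon=6K\Lambda.
\end{equation}
Let $P=\mathsf P(F,|v|)$ and $z=\E_\nu(P/v)$, so that $|z|\leq1$. The function $P-vz$ is supported in $\supp v$ and is orthogonal to $v$. By (\ref{eq:trunc}) and (\ref{eq:scaled}), it satisfies $[\nabla(P-vz)]\leq10K\Lambda$. If its norm exceeded $10K\Lambda/\Theta$, then Lemma \ref{lem:two} would give two disjoint good sets in $\supp v$. As $v$ is an atom, we conclude that
\begin{equation}\label{eq:variance}
\E_\nu|P/v-z|^2=\|P-vz\|^2\leq\frac{\epsilon^2}{1600L}.
\end{equation}

Suppose that $|z|>1/2$, and put $Y=\langle F,z\rangle/(|z|v)$ on $\supp v$. Then $\E_\nu Y=0$, because $F\perp v$. By the sub-isotropy of $F_s$ and the definition of $m_{v,s}$,
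\[\E_\nu Y^2\leq m_{v,s}/a_{v,s}^2\leq L/\epsilon^2.\]
By (\ref{eq:variance}), the set $U=\{|P/v-z|>1/4\}$ has $\nu(U)\leq\epsilon^2/(100L)\leq1/2$. Outside $U$ we have $Y\geq1/4$, since $F/v$ equals $P/v$ times a scalar which is at least $1$. Hence
\[\frac18\leq\E_\nu[Y\mathbf 1_{U^c}]=-\E_\nu[Y\mathbf 1_U]\leq\sqrt{\nu(U)\,\E_\nu Y^2}\leq\frac1{10},\]
a contradiction. So $|z|\leq1/2$. Where $|F|\geq|v|>0$, we have $|P/v|=1$ and thus $|P/v-z|\geq1/2$. Now (\ref{eq:small}) follows from (\ref{eq:variance}) and Markov's inequality.

\textbf{Step 3: disjoint sets.} For an atom $v$ added in round $i$, define
\[\tilde v=\mathsf R\Big(v,\max_{i<s\leq s^*}\frac{|F_s|}{2a_{v,s}}\Big).\]
By (\ref{eq:small}) and a union bound, $|\tilde v|\geq|v|/2$ on a set of $\nu_v$-measure at least $1/2$. So $\|\tilde v\|^2\geq1/8$. By (\ref{eq:trunc}) and (\ref{eq:scaled}),
\[[\nabla\tilde v]\leq2K\Lambda+3K\Lambda\sqrt L.\]
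Hence $\supp\tilde v$ contains a good set, by Theorem \ref{thm:key}.

For $i<s\leq s^*$, we have $|F_s|<2a_{v,s}|v|$ on $\supp\tilde v$, and $|F_s|>2a_{v,s}|v|$ on $\supp F_s'$. The atoms added in round $s$ are supported in $\supp F_s'$. Therefore the $k-j_{s^*}$ sets $\supp\tilde v$ are disjoint from each other and from $\supp F_{s^*}'$. The last set contains $j_{s^*}$ disjoint good sets, so we have found $k$ in total.
\end{proof}

\begin{remark}\label{rem:KLT}
Consider an undirected graph in the vertex model. Symmetrizing circulations shows that $\vec\lambda_k$ is the eigenvalue $\lambda_k^*$ of \cite{KLT}. The $k$-way vertex expansion of \cite{KLT} is
\[\psi_k=\min\Big\{1,\ \min_{S_1,\ldots,S_k}\max_i\frac{\pi(\partial^+S_i)}{\pi(S_i)}\Big\},\]
with disjoint nonempty sets $S_i$. If $S$ is convex in $G-Z$, then $\partial^+(S\setminus Z)\subseteq Z$. Hence
\[\psi_k\leq2\vec h_k\leq C\sqrt{k\log(k+1)\log(2d)\lambda_k^*}.\]
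The dependence on $k$ in \cite{KLT} is $k^{9/2}\log k$. The exponent $1/2$ cannot be lowered. Indeed, take $k\geq2$ and the star with $2k$ leaves and $\pi\equiv1$. Among $k$ disjoint sets, one has at most two vertices, so $\vec h_k,\psi_k\geq1/2$. On the other hand, $\tr\Delta_A\leq2$ for all $A\in\cA$, so $\vec\lambda_k\leq2/k$.
\end{remark}

\subsection{Sharpness}

The graph below consists of copies of Gaussian space arranged along a time axis. Forward arcs spread a small set over the whole space at little cost in energy. Backward arcs have total weight of order $1/k$, and this limits every circulation.

\begin{proof}[Proof of Theorem \ref{thm:Main4}]
\textbf{Step 1: the graph.} Let $N=\lceil\frac12\log_2k\rceil$. For $|n|\leq N$, put $p_n=16^{-|n|}$ and $\alpha_n=2^{|n|+2}/k$. Then
\begin{equation}\label{eq:param}
\sum_n\frac1{\alpha_n}<k,\qquad\sum_np_n\alpha_n\leq\frac6k,\qquad\alpha_n\leq\frac8{\sqrt k},\qquad p_N\leq\frac1{k^2}.
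\end{equation}
Let $J$ be the least positive integer with $4^{J+1}\geq\log k$. For $1\leq j\leq J$, put
\[\varrho_j=\Big(1-\frac{4^{j+1}}{\log k}\Big)_+,\qquad\delta_j=8^{-j}\arccos\varrho_j,\qquad\tau_j=\frac{16^{-j}}{10}.\]
Then $\varrho_J=0$ and $\sum_j8^j\tau_j<1/10$. Since $(\arccos\varrho)^2\leq3(1-\varrho)$ on $[0,1]$, we also have $\delta_j^2\leq120\tau_j/\log k$.

Let $\mathbb T=\tau_J\mathbb Z\cap[0,1)$ and $\Omega=\R^D\times\{-N,\ldots,N\}\times\mathbb T$, where $D\geq2l$ will be large. Give the $n$-th \emph{layer} $\R^D\times\{n\}\times\mathbb T$ the product $\mathsf m$ of the standard Gaussian measure $\mathsf g$ and the uniform probability measure on $\mathbb T$. Let $X$ have law $\mathsf g$, and let $t,t'\in\mathbb T$ be uniform, all independent. Define a measure $w$ on $\Omega\times\Omega$ as the sum of the laws of the following random arcs, multiplied by the stated weights.
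\begin{itemize}
\item[(a)] For $-N\leq n<N$: the arc $(X,n,t)\to(X,n+1,t')$, with weight $p_n$.
\item[(b)] For $-N\leq n<N$: the reverse of this arc, with weight $p_n\alpha_n$.
\item[(c)] For all $n$ and $j$: the arc $(X,n,t)\to(Y,n,t+\tau_j)$, where $X,Y$ are $\cos\delta_j$-correlated and independent of $t$, with weight $2^{-j}p_n$. Arcs with $t+\tau_j\geq1$ are discarded.
\item[(d)] For $n=\pm N$: the arc between two independent points of layer $n$, each of law $\mathsf m$, with weight $p_N$.
\end{itemize}

Choose an odd step function $q:\R\to\R$ with finitely many values, each taken with positive Gaussian probability, such that $\E(q(X_1)-X_1)^2\leq\frac14\min_j\delta_j^2$. Applying $q$ to each of the $D$ coordinates maps $\Omega$ onto a finite set $V$, and it maps $w$ to the weights of a directed graph on $V$. We identify subsets of $V$ with their preimages in $\Omega$. On layer $n$, the measure $\pi$ has a positive density with respect to $\mathsf m$, which depends only on $t$ and is at most $38p_n$. Moreover, $\pi(V)\geq1$.

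\textbf{Step 2: the eigenvalue.} The functions $f_i(x,n,t)=q(x_i)$, $1\leq i\leq D$, are orthogonal in $\ell^2(V,\pi)$ and satisfy $\|f_i\|^2\geq1/4$. Put
\[\ell^2=\frac1D\sum_i(\nabla f_i)^2,\qquad h=\frac{480}{\log k},\qquad r(x,n,t)=h(n+t).\]
For $A\in\cA$, conservation of flow gives
\[\sum_eA_e\ell(e)^2=\sum_{e=(u,v)}A_e\big(\ell(e)^2+r(u)-r(v)\big)\leq\sum_{e=(u,v)}w_e\big(\ell(e)^2+r(u)-r(v)\big)_+.\]
The arcs (a) contribute nothing to the last sum. By (\ref{eq:param}), the arcs (b) contribute at most $12h/k$, and the arcs (d) at most $C/k^2$. On the arcs (c), $\ell^2$ is an average of $D$ independent copies of a bounded variable with mean at most $4\delta_j^2\leq h\tau_j$. By the law of large numbers, their contribution tends to $0$ as $D\to\infty$.

So $[\ell]^2\leq C/(k\log k)$ for large $D$. The sum of the $D$ smallest eigenvalues of $\Delta_A$ is at most the sum of the Rayleigh quotients of the $f_i$, which is at most $2D[\ell]^2$. Since $D\geq2l$, we obtain $\vec\lambda_l\leq4[\ell]^2\leq C/(k\log k)$.

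\textbf{Step 3: a cut estimate.} Let $T\subseteq V$ have $\mathsf m$-measure $a_n$ in layer $n$, and put $c_0=10^{-6}$. Fix $n$, and suppose that $s\leq a_n\leq1-s$ for some $0<s\leq\alpha_n$. We claim that the arcs of $\delta^+T$ with both ends in layers $n-1,n,n+1$ have total weight at least $c_0p_ns$.

For $|n|=N$, the arcs (d) suffice. Let $|n|<N$, and assume that the claim fails. Write $T_t\subseteq\R^D$ for the slice of $T$ at time $t$ in layer $n+1$. For $t\in\mathbb T$ with $t<9/10$, put $t_0=t$ and $t_j=t_{j-1}+8^j\tau_j$, and define
\[L_0(t)=\Prob\big((X,n,t')\in T,\ X\notin T_t\big),\qquad L_j(t)=\Prob\big(X\in T_{t_{j-1}},\ Y\notin T_{t_j}\big),\]
where $X,Y$ are $\varrho_j$-correlated. Put $L_j(t)=0$ for $t\geq9/10$ and all $j\geq0$.

We use a rotation argument as in \cite{KO}. Let $X'$ be an independent copy of $X$, and put $X^{(i)}=X\cos(i\delta_j)+X'\sin(i\delta_j)$ for $0\leq i\leq8^j$. Consecutive terms are $\cos\delta_j$-correlated, and the first and last terms are $\varrho_j$-correlated. Hence, for $t<9/10$,
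\[L_j(t)\leq\sum_{i=0}^{8^j-1}\Prob\big(X^{(i)}\in T_{t_{j-1}+i\tau_j},\ X^{(i+1)}\notin T_{t_{j-1}+(i+1)\tau_j}\big).\]
By our assumption on the arcs (c), each summand contributes at most $c_0p_ns/(2^{-j}p_{n+1})$ to the average over $t\in\mathbb T$. Using the arcs (a) for $j=0$, we get
\begin{equation}\label{eq:leak}
\E_tL_j(t)\leq16^{j+1}c_0s\qquad\text{for }0\leq j\leq J.
\end{equation}
Thus $\E_t\sum_j32^{-j}L_j(t)\leq32c_0s$. By Markov's inequality, a set of times $t<9/10$ of measure at least $0.8$ satisfies $L_j(t)\leq32^js/640$ for all $j$.

Fix such a $t$, and put $\beta_j=32^js/2$. For large $k$, (\ref{eq:param}) and $32^J\leq(\log k)^{5/2}$ give $\beta_j\leq k^{-1/4}$ for all $j\leq J$. We have $\mathsf g(T_{t_0})\geq a_n-L_0(t)\geq\beta_0$. Suppose that $\mathsf g(T_{t_{j-1}})\geq\beta_{j-1}$, and choose a subset of $T_{t_{j-1}}$ of measure exactly $\beta_{j-1}$. Since $L_j(t)\leq\beta_{j-1}/10$, applying (\ref{eq:hyper}) to this subset and $T_{t_j}$ gives
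\[\mathsf g(T_{t_j})\geq0.9^{1+\varrho_j}\beta_{j-1}^{\varrho_j}.\]
For $j<J$, the right side is at least $0.81e^4\beta_{j-1}\geq\beta_j$. For $j=J$, it equals $0.9$. By induction, $\mathsf g(T_{t_J})\geq0.9$. Since $t\mapsto t_J$ is a translation, we conclude that $a_{n+1}\geq0.72$.

Now reverse all arcs and the order of $\mathbb T$, and repeat the argument for $V\setminus T$ and layer $n-1$. Since $p_{n-1}\geq p_n/16$, the estimate (\ref{eq:leak}) still holds. This gives $a_{n-1}\leq0.28$. So one of $a_{n+1}-a_n$ and $a_n-a_{n-1}$ is at least $0.22$. The corresponding arcs (b) then contribute at least $0.22\,p_n\alpha_n/8>c_0p_ns$ to $w(\delta^+T)$. This contradiction proves the claim.

\textbf{Step 4: the isoperimetric constant.} Consider $k$ disjoint nonempty sets. Fewer than $1/\alpha_n$ of them have $\mathsf m$-measure greater than $\alpha_n$ in layer $n$. By (\ref{eq:param}), one of the sets, say $S$, has measure $s_n\leq\alpha_n\leq1/4$ in every layer $n$.

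Let $Z$ be an optimal deletion for $S$, and let $R$ be as in (\ref{eq:closed}). Then $\delta^+R$ and $\delta^+(R\cup S)$ are contained in $Z$. In layer $n$, one of $R$ and $R\cup S$ has measure in $[s_n,1-s_n]$. Apply Step 3 for each $n$ with $s_n>0$, and sum. Every arc is counted at most three times, so
\[3w(Z)\geq c_0\sum_np_ns_n\geq\frac{c_0}{38}\pi(S).\]
Hence $\vec h_k\geq c_0/114$.
\end{proof}

\end{document}
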